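\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bU}{\mathbf{U}}\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}\newcommand{\hv}{\hat{\mathbf{v}}}
\newcommand{\sH}{\mathsf{H}}\newcommand{\sL}{\mathsf{L}}
\newcommand{\sN}{\mathsf{N}}\newcommand{\sP}{\mathsf{P}}
\newcommand{\sa}{\mathsf{s}_\alpha}\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}\newcommand{\ls}{\lesssim}
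\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On finite-time contact in the interaction between a compressible viscous fluid and a nonlinear thermoelastic plate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a compressible viscous fluid between a rigid bottom and a nonlinear thermoelastic plate with rotational inertia, in two or three dimensions, with no-slip conditions on both boundaries. For every adiabatic constant $1<\gamma<3/2$, we construct smooth solutions in which the plate hits the bottom in finite time with non-zero velocity. The initial density is almost constant, there are no external forces, and the contact persists under small perturbations of the data. The proof combines weighted energy estimates of high order for the coupled system with a decay estimate on each vertical segment of the fluid domain.
\end{abstract}

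{\footnotesize\noindent\textbf{Keywords and phrases:} fluid-structure interaction, compressible viscous fluid, thermoelastic plate, no-slip condition, finite-time contact

\medskip\noindent\textbf{AMS Mathematical Subject classification (2020):} 35Q30, 35B44, 74F05, 74F10, 76N10}

\tableofcontents

\section{Introduction}

Most existence theorems for a viscous fluid bounded by an elastic structure stop when the structure touches another part of the boundary. For compressible fluids, weak solutions were constructed by Breit and Schwarzacher \cite{BS} for linear shells, and by Trifunovi\'c and Wang \cite{TW} for nonlinear thermoelastic plates. The solution in \cite{TW} is global unless the plate reaches the bottom at a finite time $T^*$. Solutions which allow contact were obtained in \cite{CGH} for an incompressible fluid, and by Trifunovi\'c \cite{Tr}, who also proved detachment, for a compressible one. These results do not decide whether a plate which starts away from the bottom can reach it.

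For incompressible fluids with no-slip conditions, the known results point to a negative answer. A rigid disc does not reach a wall \cite{Hi}. Neither does a viscoelastic beam, by Grandmont and Hillairet \cite{GH}; see the recent preprint of Liu \cite{Li} for purely elastic beams, and \cite{BKLM} for a conditional result in three dimensions. Contact does occur for rough rigid bodies \cite{GVH}, and Tawri and Ward \cite{TaW} obtained it for an elastic structure with Navier slip.

Less is known for compressible fluids. Breit and Roy \cite{BR} excluded contact of a beam under additional regularity assumptions. Jin, Ne\v{c}asov\'a, Oschmann and Roy \cite{JNOR} proved collision for sufficiently rough rigid bodies when $\gamma>3$. The idea that compressibility itself may permit contact of smooth surfaces comes from lubrication theory, see Balmforth, Cawthorn and Craster \cite{BCC} for a formal and numerical study.

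Here we prove that contact occurs for the full coupled system. We take the thermoelastic plate of \cite{TW} in a periodic setting and retain its rotational inertia, as in the classical model \cite{La}. For $1<\gamma<3/2$, which includes air, we obtain smooth solutions without vacuum which end with an impact at non-zero speed. To our knowledge, this is the first proof of contact for an elastic structure with no-slip conditions, smooth data and no external force. The rotational inertia may be arbitrarily small, but it has to be positive (see Section \ref{concl}).

The fluid does not leave the gap. Viscosity holds it in place, and its density grows like the inverse of the gap. The resulting pressure is unbounded, but too weak to stop the plate or to change its curvature much. The difficulty is to keep the solution smooth while the domain degenerates and the speed of sound tends to infinity. We show that suitably scaled derivatives of order $k$ grow at most like a power of the inverse distance, \emph{with an exponent independent of $k$}. A one-dimensional energy estimate gives decay at order zero, and interpolation closes the argument.

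Several tools are borrowed. Growth at high order is paired with decay at low order as in Guo and Tice \cite{GT}. The use of time derivatives at low Mach number follows Schochet \cite{Sc}, and the weighted space-time norms are in the spirit of Gu\`es \cite{Gu}. Vertical derivatives of the density are treated as in Matsumura and Nishida \cite{MN}, and the cross term in Section \ref{low} is of the type introduced by Kanel' \cite{Ka}.

Section 2 contains the model, the main result and the equations on a fixed domain. Section 3 sets up the bootstrap argument and bounds the plate. The estimates of high and low order are proved in Sections 4 and 5, and Section 6 completes the proof. Local solvability is treated in the Appendix.

\section{Preliminaries and the main result}

\subsection{The model description}

Let $d\in\{2,3\}$, let $\Gamma$ be a flat torus of dimension $d-1$, and let $\be$ be the vertical unit vector. The plate has displacement $w(t,X)$ and temperature $\theta(t,X)$. The fluid has density $\rho$ and velocity $\bu$, and it occupies
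\[
\Omega^w(t)=\{(X,z):X\in\Gamma,\ -1<z<w(t,X)\}.
\]
We write $h=1+w$ for the gap, and
\[
\Sigma=\mathbb S(\nabla\bu)-pI,\qquad \mathbb S(M)=\mu M+(\mu+\lambda)(\operatorname{tr}M)I,\qquad p=\rho^\gamma,
\]
where $\mu>0$ and $\mu+\lambda\ge0$. The problem consists of the following equations.

\medskip\noindent\textbf{The structure equations} on $\Gamma$:
\begin{equation}\label{plate}
(1-\beta\Delta)w_{tt}+\Delta^2w+\Delta\theta+\cF(w)=f,\qquad \theta_t-\Delta\theta-\Delta w_t=0.
\end{equation}
\textbf{The fluid equations} in $\Omega^w(t)$:
\begin{equation}\label{fluid}
\pa_t\rho+\dv(\rho\bu)=0,\qquad \pa_t(\rho\bu)+\dv(\rho\bu\otimes\bu)=\dv\Sigma.
\end{equation}
\textbf{The boundary and coupling conditions:}\footnote{The symmetric Newtonian stress gives the same $\dv\Sigma$ and the same $f$, because the horizontal velocity vanishes on the plate.}
\begin{equation}\label{bc}
\bu|_{z=-1}=0,\qquad \bu|_{z=w}=w_t\be,\qquad f=-\be\cdot\Sigma|_{z=w}(\be-\nabla w).
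\end{equation}

Here $\beta>0$ is the coefficient of rotational inertia. The elastic force is $\cF(w)=F(w,\nabla w,\nabla^2w)$ with an arbitrary smooth $F$. This covers the linear plate and Kirchhoff plates with smooth nonlinearities. A solution is called \emph{smooth} if it is $C^\infty$ up to the boundary, with $h>0$ and $\rho>0$.

\subsection{The main result}

\begin{thm}[\textbf{Main result}]\label{main}
Let $1<\gamma<3/2$. Let $h_0\in C^\infty(\Gamma)$ be non-negative and vanish at exactly one point, where its Hessian is positive definite. Let $V>0$ and $0<\sigma<\frac12\min\{1,V\}$. For every sufficiently small $\eps>0$, the problem \eqref{plate}--\eqref{bc} has a smooth solution on a bounded interval $[0,T^*)$ with the following properties.
\begin{enumerate}
\item[(i)] $|\rho(0)-1|\le\sigma$, $\ |h(0)-h_0-\eps|\le\sigma\eps$ and $|VT^*-\eps|\le\sigma\eps$.
\item[(ii)] The functions $w,w_t,\nabla w_t,\nabla^2w,\theta$ are continuous on $[0,T^*]\times\Gamma$,
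\[
|w_t+V|+|\nabla w_t|+|\nabla^2(w-h_0)|+|\theta|\le\sigma,
\]
and at time $T^*$ the plate touches the bottom at exactly one point.
\item[(iii)] For some $\kappa=\kappa(\gamma)>0$ and $C>0$,
\[
\Big|\frac{\rho h}{h_0+\eps}-1\Big|\le\sigma,\qquad
\Big|\nabla\bu-\frac{h_t}{h}\,\be\otimes\be\Big|\le C(T^*-t)^{\kappa-1}.
\]
\end{enumerate}
\end{thm}

In the next statement, data are compared in the coordinates $(X,\zeta)$, where $\zeta=(z+1)/h$.

\begin{thm}[\textbf{Stability}]\label{stab}
Fix one of the solutions constructed in Theorem \ref{main}. Every smooth local solution of \eqref{plate}--\eqref{bc} whose initial data lie in a sufficiently small $C^\infty$ neighbourhood of the data of this solution extends to a smooth solution satisfying (i)--(iii), with its own contact time.
\end{thm}

\begin{rem}
(1) No smallness is required of $V$, $h_0$, $\cF$ or the physical constants.\\
(2) Since $\cF(w)w_t$ is bounded, the energy identity shows that the energy and the total dissipation are bounded on $[0,T^*)$.\\
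(3) A two-dimensional solution can be viewed as a three-dimensional one, with contact along a line. If its period is doubled, the fluid domain splits into two components at time $T^*$.
\end{rem}

\subsection{The formulation on the fixed reference domain}

Smooth data have to satisfy compatibility conditions of all orders. We produce such data by starting from rest and pushing the plate during negative times. Fix a smooth non-decreasing $\chi$ with $\chi=0$ on $(-\infty,-1]$, $\chi=1$ on $[0,\infty)$ and $V\int_{-1}^0\chi\le\sigma/4$. Put $\chi_\eps(t)=\chi(t/\eps)$ and $m=h_0+\eps$, and add
\[
F_\eps=(1-\chi_\eps)\big(\Delta^2m+\cF(m-1)-1\big)-V\chi_\eps'
\]
to the right-hand side of $\eqref{plate}_1$. This load vanishes for $t\ge0$, and $(\rho,\bu,h,\theta)=(1,0,m,0)$ is a solution for $t\le-\eps$. The following lemma is proved in the Appendix.

\begin{lem}\label{local}
This solution has a maximal smooth extension to an interval $(-\infty,T^*)$ with $T^*>-\eps$. If $h$ and $\rho$ stay bounded away from zero, and all derivatives of $(\rho,\bu,h)$ of order at most $10$ stay bounded, then $T^*=\infty$.
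\end{lem}

We study this solution in the variables $(t,X,\zeta)$, with $\zeta\in[0,1]$. From now on $\pa_t$ and $\nabla_X$ are taken at fixed $\zeta$, whereas $\nabla$, $\dv$ and the material derivative $D_t$ keep their physical meaning. Horizontal vectors are viewed as vectors of $\mathbb R^d$. We define $q$ and $\bv$ by
\[
\bar\rho=m/h,\qquad \bar p=\bar\rho^\gamma,\qquad p=\bar p\,q,\qquad \bu=h\bv+\zeta h_t\be .
\]
Thus $q=1$, $\bv=0$ describes a purely vertical compression. We have $\bv=0$ at $\zeta=0,1$, and, with $\bn=\be-\zeta\nabla h$,
\[
\nabla=h^{-1}\bn\,\pa_\zeta+\nabla_X,\qquad D_t=\pa_t+(\bv\cdot\bn)\pa_\zeta+h\bv\cdot\nabla_X .
\]
The continuity equation becomes
\begin{equation}\label{C}
\frac{D_tq}{\gamma q}+h\dv\bv+h\bv\cdot\nabla\log m=0 .
\end{equation}
Moreover,
\begin{gather}
\nabla\bu=h\nabla\bv+\cR,\qquad \cR=\bv\otimes\nabla h+\be\otimes(h^{-1}h_t\bn+\zeta\nabla h_t),\label{grad}\\
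D_t\bu=hD_t\bv+\zeta h_{tt}\be+\cJ,\label{inert}\\
\cJ=h_t\big(\bv+(\bv\cdot\bn)\be\big)+h(\bv\cdot\nabla h)\bv+\zeta h(\bv\cdot\nabla h_t)\be.\nonumber
\end{gather}
Since $\pa_z\bu=\pa_\zeta\bv+h^{-1}h_t\be$, the momentum equation can be written as
\begin{equation}\label{M}
\mathbb A\pa_\zeta^2\bv-\bar p\,\pa_\zeta q\,\bn=h(\rho D_t\bu-\cG),\qquad \cG=\mathbb S(\nabla_X\pa_z\bu)\bn+\dv_X\Sigma,
\end{equation}
where $\mathbb A=\mu|\bn|^2I+(\mu+\lambda)\bn\otimes\bn$. Note that $\mathbb A\bn=\nu|\bn|^2\bn$ with $\nu=2\mu+\lambda$.

\section{The bootstrap assumptions and estimates of the plate}\label{boot}

\subsection{The scales and the assumptions}

Let
\[
\delta=\tfrac12\min\{\tfrac32-\gamma,\tfrac1{12}\},\qquad \kappa=\tfrac18\delta(\gamma-1),\qquad \eta=\eps^{\kappa/2}.
\]
The scales of the variables $t$, $X$ and $\zeta$ are, respectively,
\[
\tau(t)=\min_\Gamma h(t),\qquad \sL=\tau^\delta\sqrt h,\qquad \sN=(1+mh/\tau)^{-1/2}.
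\]
We also put
\[
\sH=h\sN,\qquad \omega=\sH/\sL,\qquad \sP=(1+\bar p\tau)^{1/2}.
\]
Thus $\sH^{-2}=h^{-2}+\bar\rho/\tau$, and $\sH$ is comparable to the smaller of the gap and the viscous length. The derivative $\pa^\alpha=\pa_t^l\pa_X^j\pa_\zeta^i$ has the weight $\sa=\tau^l\sL^{|j|}\sN^i$. It is called \emph{tangential} if $i=0$, and \emph{temporal} if $i=|j|=0$.

In Sections \ref{boot}--\ref{low} we fix $t_1\in[-\eps,T^*)$ and assume that, on $[-2\eps,t_1]$,
\begin{align}
|h_t+V\chi_\eps|+|\nabla h_t|+|\nabla^2(h-m)|&\le\eta,\tag{B1}\\
\sa|\pa^\alpha(\nabla h_t,\nabla^2h)|&\le\tau^{-1/4}&&(|\alpha|=1),\tag{B2}\\
\sa|\pa^\alpha\bv|&\le \sN\tau^{\kappa-1}(\tau/h)^{1/24}&&(|\alpha|\le2),\tag{B3}\\
\sa|\pa^\alpha(q-1)|&\le\eta&&(|\alpha|\le1).\tag{B4}
\end{align}
Two large integers will be chosen, first $\ell$ and then $k$. The parameter $\eps$ is chosen last. Constants denoted by $C$, or implicit in $\ls$ and $\sim$, do not depend on $\eps$ or $t_1$. Constants $C_0,c_0>0$ are \emph{also independent of $k$ and $\ell$}.

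\begin{lem}\label{geom}
The following hold.
\begin{enumerate}
\item[(i)] $t_1\ls\eps$ and $\tau\ls\eps$. We have $\tau\sim\eps$ for $t\le0$, and $\tau'\le-V/2$ for $t\ge0$. Hence $\int\tau^{s-1}dt\ls\eps^s$ for every fixed $s>0$.
\item[(ii)] $m\sim\eps+h$, $|\nabla h|\ls\sqrt h$ and $|\nabla m|\ls\sqrt m$. The norm $\|h^{-s}\|_{L^{d-1}(\Gamma)}$ is $\ls\tau^{1/2-s}$ for $s>1/2$, and $\ls1$ for $s<1/2$.
\item[(iii)] $\pa_t\log\sa\le C\eta/\tau$ and $|\nabla\log\sa|\ls h^{-1/2}$. If $t'\le t$, then $\sa(t)\ls\sa(t')$ and $(h/\tau)(t')\ls(h/\tau)(t)$.
\item[(iv)] The scales satisfy
\begin{gather}
\tau\ls\sH,\quad \bar\rho\sH^2\le\tau,\quad \bar\rho\sH\ls\min\{\sqrt\eps,\sqrt{\tau/h}\},\quad \sN\sqrt h\le\omega,\label{S1}\\
\sP^2\omega\ls\tau^\delta(\tau/h)^{1/3},\quad \sP^2\sL+\sP\tau^{1/4}\ls\tau^\delta,\quad \|\sP^2/\sH\|_{L^{d-1}(\Gamma)}\ls\tau^{2\delta-1}.\label{S2}
\end{gather}
\end{enumerate}
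\end{lem}

\begin{proof}
By (B1), $|\tau'+V\chi_\eps|\le\eta$ almost everywhere. This gives (i) and $|h-m|\ls\eps$, hence $m\sim\eps+h$. The gradient bounds hold for all positive functions with bounded Hessian. The function $h$ is uniformly convex on a fixed ball around the zero of $h_0$, and bounded below outside this ball. So $h\gtrsim\tau+|X-X(t)|^2$, where $X(t)$ is its minimum point, and (ii) follows.

By (B1) and $\tau\le h$, the logarithmic time derivatives of $\tau$, $h$ and $\tau/h$ are at most $2\eta/\tau$. Also $t-t'\ls\tau(t')$, so $|h(t)-h(t')|\ls\tau(t')$. These facts and (ii) give (iii).

The bounds \eqref{S1} follow from the definitions and $\bar\rho\sH\le\sqrt{m\tau/h}$. Next, $\bar p\ls h^{-\gamma}$ and
\[
\frac{\sH}{\sqrt h}\ls\min\{\sqrt h,\sqrt{\tau/h}\}\le\tau^{\frac1{12}}\Big(\frac\tau h\Big)^{\frac13},\qquad
\bar p\tau\sqrt h\ls\tau^{\frac32-\gamma}\Big(\frac\tau h\Big)^{\gamma-\frac12}.
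\]
Together with $\sP^2\ls\tau^{1-\gamma}$, this gives the first two bounds in \eqref{S2}. The last one follows from (ii) and $\sP^2/\sH\ls h^{-\gamma}+\tau^{-3/4}h^{-1/4}$.
\end{proof}

We will use without comment that $\sqrt\eps+\tau^\delta+\tau^\kappa\ls\eta$ and $1\ls\bar\rho\ls\bar p$.

\subsection{Pointwise estimates of the plate}

\begin{lem}\label{platelem}
We have
\[
|h_t+V\chi_\eps|+|\nabla h_t|+|\nabla^2(h-m)|+|\theta|\ls\eps^{\delta/2},\qquad
\tau|h_{tt}|\ls\tau^\delta+\mathbf 1_{\{t\le0\}}.
\]
\end{lem}

\begin{proof}
Let $\tilde h=h-m+V\int_{-\infty}^t\chi_\eps$. The pair $(\tilde h,\theta)$ has zero data and solves the linear part of \eqref{plate} with the right-hand side
\[
g=f-\cF(w)-\Delta^2m+F_\eps+V\chi_\eps'.
\]
By \eqref{grad} and (B1)--(B4),
\[
|g|+\sL|\nabla g|\ls h^{-\gamma}+\tau^{-1}(\tau/h)^{1/24},\quad\text{so}\quad \|g\|_{L^{d-1}}+\tau\|\nabla g\|_{L^{d-1}}\ls\tau^{\delta-1}.
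\]
Denote the Fourier coefficient at frequency $j$ by the subscript $j$. Split the following sum at $|j|=1/\tau$. Using $|g_j|\ls\|g\|_{L^1}$ if $d=2$, and the Cauchy--Schwarz inequality if $d=3$, and similarly for $\nabla g$, we obtain
\begin{equation}\label{wiener}
\sum_j\frac{|g_j|}{1+|j|}\ls\tau^{\delta-1}\log\frac1\tau,\qquad \sum_j\frac{|g_j|}{1+|j|^2}\ls\tau^{\delta-1}.
\end{equation}
Let $e_j^2=(1+\beta|j|^2)|\tilde h_j'|^2+|j|^4|\tilde h_j|^2+|\theta_j|^2$. The energy identity for one mode gives
\begin{equation}\label{mode}
e_j'\le(1+\beta|j|^2)^{-1/2}|g_j|.
\end{equation}
Therefore
\begin{equation}\label{sumej}
\sum_j\sup_te_j\ls\eps^{\delta/2},
\end{equation}
which proves the first claim. The equation gives $|\tilde h_j''|\ls e_j+|g_j|/(1+|j|^2)$, and the second claim follows from \eqref{wiener}.
\end{proof}

\section{Energy estimates of high order}\label{high}

\subsection{The local norms}

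A \emph{box} is a set $Q=I\times D\times J\subset[-2\eps,t_1]\times\Gamma\times[0,1]$. Here $I$ and $J$ are intervals of lengths $c_0\tau$ and $c_0\sN$, and $D$ is a cube of side $c_0\sL$, with the scales evaluated at a marked point of $Q$. For small $c_0$, the functions $\tau,h,m$, and hence all scales, are comparable to constants on each box. The Whitney construction gives a covering by boxes with bounded overlap, which we fix. The physical space-time volume of a box is $|Q|\sim\tau\sL^{d-1}\sH$.

When we work on a box, normalizing factors are frozen at the marked point. We put
\[
Z=(Z_t,Z_X,Z_\zeta)=(\tau\pa_t,\sL\nabla_X,\sN\pa_\zeta),\qquad \hv=\tau\bv/\sN .
\]
Let $\|\cdot\|_j$ and $|\cdot|_j$ be the $H^j$ and $C^j$ norms after $Q$ is rescaled to the unit cube. In particular $|\hv|_2\ls\tau^\kappa$ and $|q-1|_1\ls\eta$. For $|\alpha|\le j$ and $i\le j$, the Gagliardo--Nirenberg--Moser inequalities \cite[Chapter 13]{Ta} read
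\begin{gather*}
\|ab\|_j\ls|a|_0\|b\|_j+|b|_0\|a\|_j,\qquad \|a\|_i\ls\|a\|_0^{1-i/j}\|a\|_j^{i/j},\\
\|[Z^\alpha,a]b\|_0\ls|Za|_0\|b\|_{j-1}+|b|_0\|Za\|_{j-1}.
\end{gather*}
Also $\|\Phi(a)\|_j\ls1+\|a\|_j$ if $a$ ranges in a fixed compact set near which $\Phi$ is smooth. On each box define
\begin{align*}
\cX={}&\tau^{-1}+\|\hv\|_k+\|Z_\zeta\hv\|_k+\omega\|Z_X\hv\|_k+\sP\|q\|_k+\sP^2\|Z_\zeta q\|_{k-1}\\
&+\Big(\frac\tau\sH+\frac{\tau^{3/4}}h\Big)\|(h_t,h/\tau)\|_k+\sqrt{\frac\tau h}\,\|(\nabla h_t,\nabla h/\tau,\nabla^2h)\|_k,
\end{align*}
and let $\cY=\eta\cX+\cX^{1-1/k}$. All error terms will be bounded by $\cY$.

Let $c$ be one of $h^am^b$, $\bn$, $\nabla h$, $\nabla\log m$, and let its \emph{size} $s$ be $h^am^b$, $1$, $h^{1/2}$, $h^{-1/2}$, respectively. Since $\|h\|_k\le h\tau^{1/4}\cX$ and $\|\nabla h\|_k\le\sqrt{\tau h}\,\cX$, we have
\begin{equation}\label{coef}
|c|_1\ls s,\qquad \|c\|_k\ls s\tau^{1/4}\cX .
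\end{equation}
The same holds for smooth functions of $\bn$, and for products, where the sizes multiply.

\begin{lem}\label{calc}
On each box, for $|\alpha|\le k$ and every smooth $g$,
\begin{gather}
\tau|\nabla\bu|_1\ls1,\quad \tau\|h\nabla\bv\|_k\ls\cX,\quad \tau\|\cR\|_k\ls\eta\cX,\label{a1}\\
\tau|\Sigma|_1\ls\sP^2,\quad \tau\|\Sigma\|_k+\tau\bar p\|\Sigma/\bar p\|_k\ls\sP\cX,\label{a2}\\
\tau\sH|\cG|_0\ls\sP^2\omega,\quad \tau\sH\|\cG\|_{k-1}\ls\eta\cX,\label{a3}\\
\tau\sH\bar\rho\big(|\cJ|_0+|D_t\bu|_0\big)\ls\eta,\quad \tau\sH\bar\rho\|\cJ\|_k\ls\eta\cX,\label{a4}\\
\tau\sH\|\rho D_t\bu\|_{k-1}\ls\|\hv\|_k+\tfrac\tau\sH\|h_t\|_k+\eta\cX,\label{a5}\\
\sP^2|Z_\zeta q|_0\ls\eta,\quad \tau\sP\|[Z^\alpha,q^{-1}D_t]q\|_0\ls\eta\cX,\label{a6}\\
\sN\|[Z^\alpha,h\nabla]g\|_0\ls(\sL+\omega)\big(\|g\|_k+|g|_1\cX\big).\label{a7}
\end{gather}
\end{lem}

\begin{proof}
We use the product and commutator inequalities, \eqref{S1}, \eqref{S2} and \eqref{coef}. Lemma \ref{platelem} gives $|h_t|_1\ls1$. If $\hat h$ denotes $h$ divided by its value at the marked point, then
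\begin{equation}\label{ops}
\sN h\nabla=\bn Z_\zeta+\omega\hat hZ_X,\qquad \tau D_t=Z_t+(\hv\cdot\bn)Z_\zeta+\omega\hat h\,\hv\cdot Z_X .
\end{equation}
The first identity, \eqref{grad} and (B2) give the first two bounds in \eqref{a1}. The three terms of $\tau\cR$ have $H^k$ norms $\ls\sN\sqrt h\,\cX$, $\tau^{1/4}\cX$ and $\sqrt{\tau h}\,\cX$. This proves \eqref{a1}. Since $\tau\|p\|_k\ls\sP^2(\|q\|_k+\tau^{1/4}\cX)$, we get \eqref{a2}. Every term of $\cG$ is a horizontal derivative of $\nabla\bu$ or $p$, possibly multiplied by $\bn$, and $\sH\nabla_X=\omega Z_X$. This gives \eqref{a3}.

The three terms of $\tau\sH\bar\rho\cJ$ are bounded pointwise by multiples of $\bar\rho\sH$, $\omega$ and $\tau$. Their $H^k$ norms are bounded by multiples of
\[
\bar\rho\sH\cX+\tfrac\tau h\|h_t\|_k,\qquad \omega\cX,\qquad \tau\cX+\tau\|\nabla h_t\|_k .
\]
Moreover,
\[
\tau\sH\rho D_t\bu=\frac{\rho\hat h\sH^2}{\tau}\,\tau D_t\hv+\rho\sH\zeta\,Z_th_t\,\be+\tau\sH\rho\cJ .
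\]
Since $\bar\rho\sH^2\le\tau$, the bounds \eqref{a4} and \eqref{a5} follow.

Multiplying \eqref{M} by $\tau\sN$ now gives $\bar p\tau|Z_\zeta q|_0\ls\eta$. With (B4), this is the first bound in \eqref{a6}. By \eqref{ops},
\[
\tau\|[Z^\alpha,q^{-1}D_t]q\|_0\ls\eta\|q\|_k+(|Z_\zeta q|_0+\omega)\cX,
\]
which gives the second. Finally $|Z\bn|_0\ls\sL+\omega$ and $\|Z\bn\|_{k-1}\ls\|\nabla h\|_k\ls\sL\cX$, so \eqref{a7} follows from \eqref{ops}.
\end{proof}

\subsection{The differentiated system}

Let $q_\alpha=\sa\pa^\alpha q$, $\bv_\alpha=\sa\pa^\alpha\bv$ and $\iota_\alpha=D_t\log\sa$. By Lemma \ref{geom}(iii) and (B3), $\iota_\alpha\le C\eta/\tau$. For tangential $\alpha$ put
\[
\bu_\alpha=h\bv_\alpha+\zeta\xi_\alpha\be,\qquad \Sigma_\alpha=\sa\bar p\,\pa^\alpha(\Sigma/\bar p),
\]
where $\xi_\alpha=\sa\pa^\alpha h_t$ if $\alpha$ is temporal, and $\xi_\alpha=0$ otherwise. We divide by $\bar p$ before differentiating, so that the large pressure produces no commutator in the leading term.

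\begin{lem}\label{diff}
For tangential $\alpha$ with $|\alpha|\le k$,
\begin{gather}
\frac{(D_t-\iota_\alpha)q_\alpha}{\gamma q}+\dv\bu_\alpha=R^1_\alpha,\qquad \rho(D_t-\iota_\alpha)\bu_\alpha-\dv\Sigma_\alpha=R^2_\alpha,\label{sys}\\
\Sigma_\alpha=\mathbb S(\nabla\bu_\alpha)-\bar p\,q_\alpha I+R^3_\alpha,\nonumber
\end{gather}
where, on each box,
\begin{equation}\label{R123}
\tau\big(\sP\|R^1_\alpha\|_0+\sH\|R^2_\alpha\|_0+\|R^3_\alpha\|_0\big)\ls\cY .
\end{equation}
On $\{\zeta=1\}$ let $R^4_\alpha=\sa\pa^\alpha f+\be\cdot\Sigma_\alpha\bn$. On the upper face of a box which meets $\{\zeta=1\}$, in the rescaled norms of that face,
\begin{equation}\label{R4}
\tau\big(\|R^4_\alpha\|_0+\|f\|_{k-1}\big)\ls\sP\cX .
\end{equation}
\end{lem}

\begin{proof}
We list the contributions to the left-hand side of \eqref{R123}.

\emph{The term $R^1_\alpha$.} Apply $\sa\pa^\alpha$ to \eqref{C}. The two commutators contribute $\eta\cX$, by \eqref{a6} and by \eqref{a7} with $g=\hv$. The last term of \eqref{C}, and the term in which the divergence falls on $h\sa$, contribute $\sP\sN\sqrt h\,\cX$. The term $\dv(\zeta\xi_\alpha\be)=\xi_\alpha/h$ contributes $\sP\tau^{1/4}\cX$. All these are $\ls\eta\cX$.

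\emph{The term $R^3_\alpha$.} It equals $\mathbb S\big(\sa\bar p\,\pa^\alpha(\nabla\bu/\bar p)-\nabla\bu_\alpha\big)$. Insert \eqref{grad}. The terms containing $\cR$ or $\xi_\alpha$ contribute $\eta\cX$, as in \eqref{a1}. So do $[Z^\alpha,h\nabla]\bv$ and the term containing $\nabla(h\sa)$. It remains to consider
\[
\tau\bar p\,\|[Z^\alpha,\bar p^{-1}](h\nabla\bv)\|_0\ls\tau\|h\nabla\bv\|_{k-1}+\tau^{1/4}\cX\ls\cY,
\]
where the last step is interpolation.

\emph{The term $R^2_\alpha$.} Multiply $\rho D_t\bu=\dv\Sigma$ by $h/\bar p$, apply $\pa^\alpha$, and multiply by $\sa\bar p/h$. We have
\[
(h/\bar p)\dv\Sigma=h\dv(\Sigma/\bar p)+(\Sigma/\bar p)\,h\nabla\log\bar p .
\]
By \eqref{a2} and \eqref{a7}, the right-hand side therefore becomes $\dv\Sigma_\alpha$, up to a contribution $\ls(\sL+\omega)\sP^2\cX$.

On the left use \eqref{inert}. The term $\cJ$ is covered by \eqref{a4}. Both coefficients $A=\rho h^2/\bar p$ and $A=\rho h/\bar p$ satisfy $|ZA|_0\ls A(\tau/h+\eta)$ and $\|A\|_k\ls A\cX$. Hence the commutators in the other two terms contribute at most a multiple of
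\[
\frac{\bar\rho\sH^2}{\tau}\Big(\frac\tau h+\eta\Big)\Big(\|\hv\|_k+\frac\tau\sH\|h_t\|_k\Big)+(|\hv|_1+\bar\rho\sH)\cX\ls\eta\cX .
\]
Here we used $\bar\rho\sH^2/h\le\bar\rho\sH\ls\sqrt\eps$. We are left with
\[
\rho h(D_t-\iota_\alpha)\bv_\alpha+\rho\zeta\sa\pa^\alpha h_{tt}\be .
\]
If $\alpha$ is not temporal, the second term contributes $\bar\rho\sH\sL\|\nabla h_t\|_k\ls\sL\cX$, and we move it to $R^2_\alpha$. In both cases, what remains differs from $\rho(D_t-\iota_\alpha)\bu_\alpha$ by
\[
\rho\bv_\alpha D_th+\rho\big((\bv\cdot\bn)\xi_\alpha+\zeta h\bv\cdot\nabla\xi_\alpha\big)\be .
\]
These are top-order terms of $\rho Z^\alpha\cJ$, and they obey the bounds which gave \eqref{a4}.

Finally, $f=-\be\cdot(\Sigma/\bar p)\,\bar p\bn$, so $R^4_\alpha$ is a commutator with $\bar p\bn$. The $H^{k-1}$ norm on a face is bounded by the $H^k$ norm on the box. Thus \eqref{R4} follows from \eqref{a2}, \eqref{coef} and the Moser inequalities on the face.
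\end{proof}

\subsection{The tangential derivatives}

Let $\phi=(\tau e^{-t/\eps})^\ell$. By Lemma \ref{geom}(i),
\begin{equation}\label{phi}
\phi\sim\tau^\ell,\qquad \phi'\le-c_0\ell\,\phi/\tau .
\end{equation}
For a quantity $a=(a_Q)$ defined on boxes, put
\[
\langle a\rangle^2=\sum_Q\phi\,\tau^{-2}|Q|\,a_Q^2 .
\]
We take $\ell\ge4$, so that $\langle\tau^{-1}\rangle\ls1$. Let $\cT$ be obtained from $\cX$ by deleting the term $\sP^2\|Z_\zeta q\|_{k-1}$ and by keeping, in each norm $\|\cdot\|_k$, only tangential derivatives of its argument.

\begin{lem}\label{tang}
If $\ell$ exceeds a constant independent of $k$, then $\langle\cT\rangle\ls1+\langle\cY\rangle$.
\end{lem}

\begin{proof}
All indices in this proof are tangential, with $|\alpha|\le k$. Integrals without a domain are taken over $\Omega^w(t)$.

\emph{Step 1: The fluid.} Let $K=\bar p+1/\tau=\sP^2/\tau$ and
\[
E^1_\alpha=\frac12\int\Big(\rho|\bu_\alpha|^2+\frac{K}{\gamma q}q_\alpha^2\Big).
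\]
Since $\bu_\alpha$ vanishes on the bottom, the Poincar\'e inequality on vertical segments gives
\begin{equation}\label{poinc}
\int\sH^{-2}|\bu_\alpha|^2\le C_0\Big(\int|\nabla\bu_\alpha|^2+E^1_\alpha/\tau\Big).
\end{equation}
Test \eqref{sys} with $Kq_\alpha$ and $\bu_\alpha$. We use $\frac d{dt}\int\rho g=\int\rho D_tg$ and $|D_t\log(K/(q\rho))|\le C_0/\tau$. The pressure terms cancel up to $\tau^{-1}\int q_\alpha\dv\bu_\alpha$, whose modulus is at most $\frac\mu8\int|\nabla\bu_\alpha|^2+C_0E^1_\alpha/\tau$. For small $\eps$ we have $\iota_\alpha\le1/\tau$. By \eqref{poinc} and Young's inequality,
\begin{align*}
\frac{dE^1_\alpha}{dt}+\frac\mu2\int|\nabla\bu_\alpha|^2\le{}&\frac{C_0}\tau E^1_\alpha+\int_\Gamma\xi_\alpha\,\be\cdot\Sigma_\alpha\bn\\
&+C\int\big(\sP^2|R^1_\alpha|^2+\sH^2|R^2_\alpha|^2+|R^3_\alpha|^2\big).
\end{align*}

\emph{Step 2: Temporal derivatives of the plate.} For temporal $\alpha$ the weight does not depend on $X$. The energy
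\[
E^2_\alpha=\frac{\sa^2}2\int_\Gamma\big(|\pa^\alpha h_t|^2+\beta|\nabla\pa^\alpha h_t|^2+|\Delta\pa^\alpha h|^2+|\pa^\alpha\theta|^2\big)
\]
therefore satisfies
\[
\frac{dE^2_\alpha}{dt}+\int_\Gamma\sa^2|\nabla\pa^\alpha\theta|^2\le\frac{C_0}\tau E^2_\alpha+\int_\Gamma\xi_\alpha\,\sa\pa^\alpha(f-\cF(w)+F_\eps).
\]
The term with $f$ and the boundary term of Step 1 add up to $\int_\Gamma\xi_\alpha R^4_\alpha$. For both values of $d$, the H\"older and Sobolev inequalities give
\begin{equation}\label{sob}
\int_\Gamma|a|\,\xi^2\ls\|a\|_{L^{d-1}}\|\xi\|_{H^1}^2 .
\end{equation}
Hence, by \eqref{S2},
\[
\int_\Gamma|\xi_\alpha R^4_\alpha|\le\frac{E^2_\alpha}\tau+C\tau^{2\delta}\int_\Gamma\frac{\sH}{\sP^2}|R^4_\alpha|^2 .
\]
Note also that $\sa|\pa^\alpha F_\eps|\ls1/\tau$ for all tangential $\alpha$.

\emph{Step 3: Horizontal derivatives of the plate.} Here we read the plate equation as a wave equation for $\Delta h$. For $|\alpha|\le k-1$, the functions $y=\pa^\alpha\Delta h$ and $\vartheta=\pa^\alpha\theta$ satisfy
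\[
\beta y_{tt}-\Delta y-\Delta\vartheta=\pa^\alpha(h_{tt}+\cF(w)-f-F_\eps),\qquad \vartheta_t-\Delta\vartheta=y_t .
\]
Put $\varpi=\sL\sa$, so that $|\nabla\varpi|\ls h^{-1/2}\varpi=\tau^\delta\sa$, and let
\[
E^3_\alpha=\frac12\int_\Gamma\varpi^2\big(\beta y_t^2+|\nabla y|^2+|\nabla\vartheta|^2\big),\qquad
\mathcal D=\sum_{|\alpha|\le k}\int_\Gamma\sa^2|\nabla\pa^\alpha\theta|^2 .
\]
Test the two equations with $\varpi^2y_t$ and $-\dv(\varpi^2\nabla\vartheta)$. The leading coupling terms cancel, and the terms containing $\nabla\varpi$ are $\ls\tau^{-1/2}E^3_\alpha+\tau^\delta\mathcal D$. Thus
\begin{align*}
\frac{dE^3_\alpha}{dt}+\int_\Gamma\varpi^2|\nabla^2\vartheta|^2\le{}&\frac{C_0}\tau E^3_\alpha+C\tau^\delta\mathcal D\\
&+C\tau\int_\Gamma\varpi^2|\pa^\alpha(h_{tt}+\cF(w)-f-F_\eps)|^2 .
\end{align*}
The dissipation terms of Steps 2 and 3, summed over $\alpha$, dominate $\mathcal D$. So the terms $C\tau^\delta\mathcal D$ can be absorbed.

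Let $E$ be the sum of all the energies $E^1_\alpha,E^2_\alpha,E^3_\alpha$, and put
\[
S=\sum_\alpha\int_\Gamma\sa^2|\pa^\alpha(h_t,\nabla h_t,\nabla^2h)|^2,\qquad
S_0=\tau^{-2}\sum_\alpha\int_\Gamma\sa^2|\pa^\alpha(h,\nabla h)|^2 .
\]
Integration by parts gives $\|\varpi\nabla^2\psi\|_{L^2}\ls\|\varpi\Delta\psi\|_{L^2}+\||\nabla\varpi|\nabla\psi\|_{L^2}$. Apply this to $\psi=\pa^\alpha h_t$ and $\psi=\nabla\pa^\alpha h$, with $|\alpha|\le k-1$. It follows that $S\ls E+\tau^{2\delta}S$, so $S\ls E$. In particular, the term with $h_{tt}$ above is $\ls\tau^{2\delta-1}E$.

\emph{Step 4: Summation.} Since $\tau\sL^2\ls\tau^{2\delta}\sH/\sP^2$, we have proved that
\begin{equation}\label{energy}
E'+\frac\mu2\sum_\alpha\int|\nabla\bu_\alpha|^2\le\frac{C_0}\tau E+\frac C\tau+C\mathcal N,
\end{equation}
where
\begin{align*}
\mathcal N={}&\sum_\alpha\int\big(\sP^2|R^1_\alpha|^2+\sH^2|R^2_\alpha|^2+|R^3_\alpha|^2\big)+\tau\sum_\alpha\int_\Gamma\sa^2|\pa^\alpha\cF(w)|^2\\
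&+\tau^{2\delta}\int_\Gamma\frac\sH{\sP^2}\Big(\sum_\alpha|R^4_\alpha|^2+\sum_{|\alpha|<k}\sa^2|\pa^\alpha f|^2\Big).
\end{align*}
We claim that $\int\phi\,\mathcal N\,dt\ls\langle\cY\rangle^2$. For the first term, this is \eqref{R123}. For the second, use $\int_\Gamma g=\int g/h$ for functions of $X$, and $\|\cF(w)\|_k\ls\sqrt{h/\tau}\,\cX$. For the third, use \eqref{R4} and the fact that the upper face of $Q$ has measure $\sim|Q|/\sH$.

Multiply \eqref{energy} by $\phi$ and integrate. By \eqref{phi}, the term $C_0E/\tau$ is absorbed when $\ell$ exceeds a constant independent of $k$. The same applies to the inequality $S_0'\le(C_0S_0+S)/\tau$. At $t=-2\eps$ we have $E+S_0\ls\eps^{-2}$. Hence
\begin{equation}\label{tangest}
\int_{-2\eps}^{t_1}\phi\Big(\frac{E+S+S_0}\tau+\sum_\alpha\int|\nabla\bu_\alpha|^2\Big)dt\ls1+\langle\cY\rangle^2 .
\end{equation}

It remains to see that this controls $\langle\cT\rangle^2$. We have
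\[
\int_\Gamma h^{-1}\sa^2\big(|\pa^\alpha h_t|^2+\tau^{-2}|\pa^\alpha h|^2\big)\ls\tau^{-1/2}(S+S_0).
\]
For temporal $\alpha$ this follows from \eqref{sob}, and otherwise from $\sL^2\le h$. Since $h\sH^{-2}=h^{-1}+m/\tau$, this bounds the plate terms of $\cT$, and it gives $\int\sH^{-2}\xi_\alpha^2\ls(S+S_0)/\tau$. The term with $q$ is controlled by $E/\tau$. For the terms with $\bv$, use \eqref{poinc} and
\[
\sN^{-1}|\bv_\alpha|+\sa\big(|\pa_\zeta\pa^\alpha\bv|+h|\nabla_X\pa^\alpha\bv|\big)\ls|\nabla\bu_\alpha|+\frac{|\bu_\alpha|+|\xi_\alpha|}\sH+|\nabla\xi_\alpha| .\qedhere
\]
\end{proof}

\subsection{The vertical derivatives}

\begin{thm}\label{top}
There is an $\ell$, independent of $k$, such that for every $k\ge13$ and all sufficiently small $\eps$, one has $\cX\ls\tau^{-\ell}$ on every box of the covering.
\end{thm}

\begin{proof}
Differentiate \eqref{C} in $\zeta$, and eliminate $\bn\cdot\pa_\zeta^2\bv$ by means of \eqref{M}:
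\[
\nu\,\pa_\zeta\frac{D_tq}{\gamma q}+\bar p\,\pa_\zeta q=\frac{h}{|\bn|^2}\,\bn\cdot(\cG-\rho D_t\bu)-\frac{\nu h}{\bar\rho}\dv_X(\bar\rho\,\pa_\zeta\bv).
\]
Let $\pa^\alpha=\pa^{\alpha'}\pa_\zeta$ with $|\alpha|\le k$, and apply $\sa\pa^{\alpha'}$. We obtain
\[
\frac{\nu}{\gamma q}(D_t-\iota_\alpha)q_\alpha+\bar p\,q_\alpha=R^5_\alpha .
\]
The commutator with $\bar p$ contributes $\sP^2\|Z_\zeta q\|_{k-2}+\eta\cX$ to $\tau\|R^5_\alpha\|_0$. This is $\ls\cY$ by \eqref{a6} and interpolation. The term with $\dv_X$ contributes $\omega\cX$. The other terms are covered by \eqref{a3}--\eqref{a6}. Interpolation also gives
\[
\|\hv\|_k\ls\cT+\|Z_\zeta\hv\|_{k-1}\ls\cT+\cY .
\]
Therefore $\tau\|R^5_\alpha\|_0\ls\cT+\cY$.

Testing with $Kq_\alpha$ yields
\[
\frac d{dt}\int\frac{\nu K}{2\gamma q}q_\alpha^2+\int K\bar p\,q_\alpha^2\le\frac{C_0}\tau\int Kq_\alpha^2+\int K|q_\alpha R^5_\alpha| .
\]
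Initially $q_\alpha=0$. By \eqref{phi}, with $\ell$ large independently of $k$, we get $\iint\phi K^2q_\alpha^2\ls\iint\phi|R^5_\alpha|^2$. In other words,
\[
\big\langle\sP^2\|Z_\zeta q\|_{k-1}\big\rangle\ls\langle\cT\rangle+\langle\cY\rangle .
\]
Next, solving \eqref{M} for $\pa_\zeta^2\bv$ and using Lemma \ref{calc}, we find
\[
\|Z_\zeta\hv\|_k\ls\cT+\|Z_\zeta^2\hv\|_{k-1}\ls\cT+\cY+\sP^2\|Z_\zeta q\|_{k-1}.
\]
Also $\omega\|Z_X\hv\|_k\ls\cT+\|Z_\zeta\hv\|_k$ and $\sP\|q\|_k\ls\cT+\sP^2\|Z_\zeta q\|_{k-1}$. With Lemma \ref{tang}, these bounds give
\[
\langle\cX\rangle\ls1+\eta\langle\cX\rangle+\langle\cX^{1-1/k}\rangle .
\]
The left-hand side is finite because $t_1<T^*$. By Young's inequality, $\langle\cX\rangle\ls1$ for small $\eps$. Since $|Q|\gtrsim\tau^4$, each box satisfies $\cX^2\ls\tau^{-\ell-2}$.
\end{proof}

\section{The decay estimate on vertical segments}\label{low}

\begin{thm}\label{decay}
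On every box, $\|\hv\|_0\ls\tau^{2\kappa}(\tau/h)^{1/24}$.
\end{thm}

\begin{proof}
Fix $X\in\Gamma$. In this proof, integrals without a domain are taken over $\zeta\in(0,1)$, and $\|\cdot\|$ is the norm of $L^2(0,1)$. Put
\[
\bU=h\bv,\quad a=\bU\cdot\bn,\quad b=a/|\bn|^2,\quad r=q^{1/\gamma},\quad \Lambda=\bar ph,\quad G=\tau^\delta(h/\tau)^{1/6}.
\]

\emph{Step 1: The one-dimensional system.} The equations \eqref{C} and \eqref{M}, and the product of \eqref{M} with $\bn/|\bn|^2$, take the form
\begin{align}
\pa_tr+h^{-1}\pa_\zeta(ra)&=g_1,\label{c1}\\
m\big[\pa_t(r\bU)+h^{-1}\pa_\zeta(ra\bU)\big]+\bar p\,\pa_\zeta q\,\bn-h^{-1}\pa_\zeta(\mathbb A\pa_\zeta\bU)&=g_2,\label{c2}\\
m\big[\pa_t(rb)+h^{-1}\pa_\zeta(rab)\big]+\bar p\,\pa_\zeta q-\nu h^{-1}\pa_\zeta^2a&=g_3.\label{c3}
\end{align}
By (B3), $|\bU|\ls\sH/\tau$ and $|g_1|\ls h|\nabla_X\bv|+\sqrt h|\bv|\ls\omega/\tau$. The terms of $g_2$ and $g_3$ are bounded by multiples of $\bar\rho|\bU|$ and of
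\[
h|\cG|,\quad m|h_{tt}|,\quad \sqrt h|\pa_\zeta\bv|,\quad m|\bU|\big(1+|\nabla_X\bU|+h^{-1/2}|\bU|+|g_1|\big).
\]
After multiplication by $\tau\sN$, these four quantities are $\ls\sP^2\omega$, $\bar\rho\sH\tau|h_{tt}|$, $\omega$ and $\omega$. Each of them is $\ls\tau^\delta(\tau/h)^{1/3}$, by \eqref{S1}, \eqref{S2} and Lemma \ref{platelem}. For $t\le0$ we use here that $\bar\rho\sH\ls\sqrt\eps\sim\sqrt\tau$. Since $\sN^{-1}\le1+\sqrt{mh/\tau}$ and $1+\Lambda\le\sP^2h/\tau$, we conclude that
\begin{equation}\label{gs}
\sqrt{1+\Lambda}\,|g_1|\ls\frac G\tau,\qquad |g_2|+|g_3|+m|g_1\bU|\ls\frac{G}{\sqrt{\tau h}}+\frac{G\sqrt m}\tau+\bar\rho|\bU| .
\end{equation}

\emph{Step 2: Two energy inequalities.} Let $r_*=\int r$, $\tilde r=r-r_*$ and $y=\int_0^\zeta\tilde r$. For $\Phi_0(r)=r^\gamma/(\gamma-1)$ and $\Phi_1(r)=r\log r$, put $\Pi_i=\int\Phi_i(r)-\Phi_i(r_*)$. Then $\Pi_i\sim\|\tilde r\|^2$ by (B4). From \eqref{c1},
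\[
\Pi_0'=-\frac1h\int q\,\pa_\zeta a+O(\|\tilde r\|\|g_1\|),\qquad
\Pi_1'=-\frac1h\int\tilde r\,\pa_\zeta a+O(\|\tilde r\|\|g_1\|),
\]
and $\pa_ty=-ra/h+O(\|g_1\|)$. Define
\begin{gather*}
\cE_0=\frac m2\int r|\bU|^2+\Lambda\Pi_0,\qquad \cE_1=\nu\Pi_1-m\int rby,\\
\mathcal S=\frac G\tau\big(G+\sqrt m\|\bU\|+\sqrt{1+\Lambda}\,\|\tilde r\|\big).
\end{gather*}
Test \eqref{c2} with $\bU$. The pressure term cancels the leading term of $\Lambda\Pi_0'$. Using $|\Lambda'|\ls\bar p$, the Poincar\'e inequality and \eqref{gs}, we get
\begin{equation}\label{E0}
\cE_0'+c_0h^{-1}\|\bU\|^2\le C\big(\bar p\|\tilde r\|^2+\bar\rho\|\bU\|^2+\mathcal S\big).
\end{equation}
Test \eqref{c3} with $-y$, which vanishes at $\zeta=0,1$. This gives
\[
\cE_1'+\bar p\int q\tilde r=-m\int rb\,\pa_ty-\bar\rho\int rab\,\tilde r-\int g_3y+O(\|\tilde r\|\|g_1\|).
\]
Since $\int q\tilde r\sim\|\tilde r\|^2$ and $\bar\rho\ls\bar p$, it follows that
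\begin{equation}\label{E1}
\cE_1'+c_0\bar p\|\tilde r\|^2\le C\big(\bar\rho\|\bU\|^2+\mathcal S\big).
\end{equation}

\emph{Step 3: Decay.} Suppose first that $m(X)\le m_0$. Put $\cE=\cE_0+A\cE_1$ and $\Psi=(A+\Lambda)^{\delta/2}$, where $A\ge1$ and $m_0$ are constants to be chosen. If $Am_0$ is small, then
\[
\cE\sim m\|\bU\|^2+(A+\Lambda)\|\tilde r\|^2,\qquad |\Psi'|\cE\ls\Psi\big(\bar\rho\|\bU\|^2+\bar p\|\tilde r\|^2\big),
\]
with constants independent of $A$. Choose $A$ so large that \eqref{E1} absorbs all terms $\bar p\|\tilde r\|^2$. Then choose $m_0$ so small that \eqref{E0} absorbs all terms $\bar\rho\|\bU\|^2\le m_0h^{-1}\|\bU\|^2$. We obtain
\begin{equation}\label{ode}
(\Psi\cE)'+c_0\Psi h^{-1}\|\bU\|^2\le\frac{C\Psi}\tau\big(G^2+G\sqrt{\cE}\big).
\end{equation}
Now $\cE(-2\eps)=0$, and $\Psi G^2\ls\tau^\delta(h/\tau)^{1/3}$ because $\Lambda\ls\tau^{-1/2}$. By Lemma \ref{geom}(i) and (iii),
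\[
\Psi\cE(t)\ls\int_{-2\eps}^t\frac{\Psi G^2}\tau+\Big(\int_{-2\eps}^t\frac{\sqrt\Psi\,G}\tau\Big)^2\ls\eps^\delta(h/\tau)^{1/3}.
\]
As $\Lambda\ge\eps^\gamma h^{1-\gamma}$, we have $\Psi\ge\eps^\delta h^{-4\kappa}$. Therefore
\begin{equation}\label{Y}
\cE\ls Y^2,\qquad Y=h^{2\kappa}(h/\tau)^{1/6}.
\end{equation}
If $m(X)>m_0$, then $h\sim\Lambda\sim1$, and we take $\cE=\cE_0$ and $\Psi=1$. By \eqref{E0}, the inequality \eqref{ode} holds with an additional term $C\cE$ on the right. Gronwall's lemma again gives \eqref{Y}.

\emph{Step 4: Return to the boxes.} Let $I$ be the time interval of a box. Since $G\ls Y$, integration of \eqref{ode} over $I$ gives $\int_I\|\bU\|^2dt\ls hY^2$. Also $\|\bU\|^2\ls Y^2/m$ by \eqref{Y}. Hence
\[
\frac1\tau\int_I\|\bU\|^2dt\ls Y^2\min\Big\{\frac h\tau,\frac1m\Big\}\sim Y^2\sN^2\frac h\tau .
\]
On the box, $|\hv|\sim\tau|\bU|/(h\sN)$, and $\zeta$ ranges over an interval of length $c_0\sN\gtrsim\sqrt{\tau/h}$. Averaging in $X$, we find
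\[
\|\hv\|_0^2\ls\frac{\tau}{h\sN}Y^2\ls h^{4\kappa}(\tau/h)^{1/6}\le\tau^{4\kappa}(\tau/h)^{1/12},
\]
because $4\kappa\le1/12$.
\end{proof}

\section{The formation of contact}

\subsection{Proof of Theorem \ref{main}}

Take $\ell$ from Theorem \ref{top} and fix $k\ge20(\ell+2)/\kappa$. We show that (B1)--(B4) imply the same bounds with their right-hand sides halved. For (B1), this follows from Lemma \ref{platelem}.

By Theorem \ref{top}, the $H^k$ norms of $\hv$, $q$, $\nabla h_t$ and $\nabla^2h$ on a box are $\ls\tau^{-\ell-1}$. Boxes have dimension at most four, so
\[
|g|_2\ls\|g\|_5\ls\|g\|_0^{1-5/k}\|g\|_k^{5/k}.
\]
The bound in Theorem \ref{decay} is $\gtrsim\tau$. Consequently,
\[
|\hv|_2\ls\tau^{7\kappa/4}(\tau/h)^{1/24},\qquad |(q,\nabla h_t,\nabla^2h)|_2\ls\tau^{-\kappa/4}.
\]
This improves (B2) and (B3). By \eqref{C} and \eqref{ops}, $|Z_tq|_1\ls|\hv|_2|q|_2\ls\tau^\kappa$. Thus $\sa|\pa_t\pa^\alpha q|\ls\tau^{\kappa-1}$ for $|\alpha|\le1$. Integrating in time and using Lemma \ref{geom}(i) and (iii), we get $\sa|\pa^\alpha(q-1)|\ls\eps^\kappa$. This improves (B4).

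For small $\eps$, the assumptions hold with $t_1=-\eps$. By continuity they hold, in the improved form, on all of $[-2\eps,T^*)$. In particular $T^*\ls\eps$, and $\tau$ has a limit at $T^*$. If this limit were positive, the boxes would have sizes bounded below, uniformly in $t_1<T^*$. Theorem \ref{top} and (B4) would then bound all the quantities in Lemma \ref{local}, which contradicts $T^*<\infty$. Hence $\tau(t)\to0$ as $t\to T^*$.

By Lemma \ref{geom}(i), $T^*>0$. Since $F_\eps=0$ for $t\ge0$, the restriction to $[0,T^*)$ solves \eqref{plate}--\eqref{bc}. Integration of (B1) gives
\[
h(t)=h_0+\eps-Vt-\eps V\int_{-1}^0\chi+O(\eta\eps),\qquad 0\le t\le T^*.
\]
With $\rho=q^{1/\gamma}m/h$ and (B4), this proves (i). Part (iii) follows from (B3), (B4), \eqref{grad} and $\tau\sim T^*-t$. Each Fourier mode in Lemma \ref{platelem} solves a linear ODE with an integrable source, so it is continuous up to $T^*$. By \eqref{sumej}, the Fourier series converge uniformly. This gives the continuity and the bounds in (ii). Finally, $h(T^*)$ is uniformly convex near the zero of $h_0$ and positive elsewhere, so it has exactly one zero. \qed

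\subsection{Proof of Theorem \ref{stab}}

Fix $\eps$, and write both solutions in the unknowns $(q,\bv,h,\theta)$, with the same function $m$. The equations express every time derivative at $t=0$ continuously in terms of the initial data. By Borel's construction, the difference of the two solutions has a smooth extension to $t<0$ which vanishes for $t\le-\eps/2$. If the data are close enough, this extension can be taken arbitrarily small in $C^{k+4}$ on $\{t\le0\}$. The construction preserves the condition $\bv=0$ at $\zeta=0,1$.

The extended perturbed solution satisfies (B1)--(B4) on $[-2\eps,0]$, because the original one satisfies the improved bounds. It solves the problem of Section 2.3 with additional smooth sources in the four equations. These sources are supported in $[-\eps/2,0]$ and are arbitrarily small in $C^k$.

On that interval all scales are bounded above and below in terms of $\eps$. So the sources add only arbitrarily small terms to \eqref{sumej}, to $\cG$, to the remainders $R^i_\alpha$ and $g_i$, to $\mathcal N$ and to the bound for $Z_tq$. All our estimates therefore remain valid. So does the proof of Lemma \ref{local}, in which the sources and $\rho\det M$ are now given smooth functions. The proof of Theorem \ref{main} applies to the perturbed solution. \qed

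\subsection{Conclusions and discussions}\label{concl}

No-slip conditions, smoothness of the data and absence of vacuum do not prevent a thermoelastic plate from reaching the bottom. We end with the limits of this mechanism.

\emph{The adiabatic constant.} Suppose that $\rho\ge c/h$ and that $\nabla^2h$ is bounded up to a contact. The internal energy then dominates $\int_\Gamma h^{1-\gamma}$, which tends to infinity if $\gamma\ge(d+1)/2$. So for $d=2$ the bound $\gamma<3/2$ in Theorem \ref{main} is sharp. For $d=3$ we leave open the range $3/2\le\gamma<2$, which overlaps with the range $\gamma>12/7$ of \cite{TW}. Formally, the fluid leaks from the gap with a Reynolds number of order $\tau^{3/2-\gamma}$, so one may expect shear instabilities when $\gamma>3/2$.

\emph{The rotational inertia.} If $\beta=0$, as in \cite{TW}, no solution satisfies (ii) and (iii). To see this, average $\eqref{plate}_1$ against a bump function adapted to $(T^*-2s,T^*-s)\times B_{\sqrt s}(X^*)$, where $X^*$ is the contact point. After integration by parts the left-hand side is $O(s^{-1})$, while $f\ge cs^{-\gamma}-Cs^{-1}$. This is impossible as $s\to0$. Whether contact of another kind can occur for $\beta=0$ is not decided here.

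\appendix
\section*{Appendix: Proof of Lemma \ref{local}}
\addcontentsline{toc}{section}{Appendix: Proof of Lemma \ref{local}}

We use Lagrangian coordinates on the smooth domain $\Omega_0=\{-1<z<m-1\}$. Write $\mathcal Ig=\int_{-\infty}^tg$. The unknowns are the Lagrangian velocity $\bU$ and $\xi=w_t$. They determine
\[
M=I+\nabla\mathcal I\bU,\qquad \rho=1/\det M,\qquad w=m-1+\mathcal I\xi .
\]
The fluid equations become
\[
\pa_t\bU-\mathcal A(M)\nabla^2\bU=\mathcal B(M,\nabla\bU)\nabla M,\qquad \bU|_{\rm bottom}=0,\qquad \bU|_{\rm top}=\xi\be .
\]
Here $\mathcal A$ and $\mathcal B$ are smooth for $\det M>0$. The operator $\mathcal A(M)\nabla^2$ is strongly elliptic, being a positive multiple of the principal part of the transformed Lam\'e operator. The force $f$ is a smooth function of $X$ and of the traces of $M$ and $\nabla\bU$.

For even $s$, let $\|g\|_{s,t}$ be the sum of the $L^2$ norms of $\pa_t^j\nabla^ig$, $2j+i\le s$, on $(-\infty,t)\times\Omega_0$ or $(-\infty,t)\times\Gamma$. The unknowns vanish before time $-\eps$, so all compatibility conditions hold. For $s\ge8$ we use three linear facts.

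\begin{enumerate}
\item[(a)] The Dirichlet problem for a strongly parabolic system of second order, with source $g$ and the above boundary values, has a unique solution, and $\|\bU\|_{s,t}\le C(\|g\|_{s-2,t}+\|\xi\|_{s,t})$. This is the $L^2$ theory of Solonnikov \cite{So}.
\item[(b)] The linear plate system with source $g$ and zero data satisfies $\|\xi\|_{s,t}\le C\|g\|_{s-2,t}$. Indeed, by \eqref{mode}, $\pa_t^j\xi$ has two more space derivatives than $\pa_t^jg$. The highest time derivative is read off from the equation.
\item[(c)] By Minkowski's inequality, $\|\mathcal Ig\|_{s,t}\le\int_{-\eps}^t\|g\|_{s,t'}dt'$, and likewise with $s-2$. By interpolation, $\nabla\bU$ and its trace are bounded in $\|\cdot\|_{s-2,t}$ by $c\|\bU\|_{s,t}+C_c\|\mathcal I\pa_t\bU\|_{s-2,t}$ for every $c>0$.
\end{enumerate}

Suppose that a solution is known up to a time $t_0$, and consider pairs $(\bU,\xi)$ which extend it. Freeze the coefficients and the nonlinear terms. Solve the linear plate system, and then the linear parabolic system with the new boundary values. Let $n_s(t)$ be the sum of the norms of the two components of the difference of two pairs, and let $\tilde n_s(t)$ be the same quantity for their images. On bounded sets where $\det M$ is bounded below, (a)--(c) and the product rule give
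\[
\tilde n_s(t)\le\frac12n_s(t)+C\int_{t_0}^tn_s .
\]
Hence, for small $t-t_0$, the map is a contraction of a ball around a fixed extension of the known solution. This gives a unique local extension for each $s$.

Now let $n_s$ denote the norm of the solution itself, and let $s\ge10$. In every product which arises from differentiating the equations, all factors but one are bounded in $L^\infty$ in terms of $n_{s-2}$. The same estimates therefore give
\[
n_s(t)\le\frac12n_s(t)+C\Big(1+\int_{-\eps}^tn_s\Big),
\]
where $C$ depends on the solution only through $n_{s-2}$ and the lower bound of $\det M$. By Gronwall's lemma and induction, all $n_s$ stay bounded as long as $n_8$ and $1/\det M$ do. So the solution is smooth. If $T^*<\infty$ and the bounds in Lemma \ref{local} hold, then it is smooth up to $T^*$, with $h,\rho>0$. It then extends beyond $T^*$, contrary to maximality. \qed

\end{document}
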